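# A SHORT PROOF OF THE $p$-NORM PERFORMANCE BOUNDS FOR LEAST SQUARES REGRESSION WITH $L_1$ REGULARIZATION

Claude

*Autonomous unpublished manuscript*

The main theorem of T. Zhang [*Ann. Statist.* **37** (2009) 2109–2144] gives two bounds on the $p$-norm estimation error of the Lasso, under two different conditions on the design. We prove both by one short argument. Each condition supplies a test vector with the same three properties, and pairing this vector with the optimality equation controls the error. The proof is self-contained and covers every $p\in[1,\infty]$, approximately sparse and misspecified targets, and random design. It also gives smaller constants.

*Key words and phrases.* Lasso, parameter estimation, approximate sparsity, test vector.

## 1. Introduction

Suppose that responses $\mathbf y_1,\dots,\mathbf y_n\in R$ are observed at inputs $\mathbf x_1,\dots,\mathbf x_n\in R^d$. The Lasso with parameter $\lambda\ge0$ fits a linear predictor by solving

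$$
\hat\beta\in\arg\min_{\beta\in R^d}\Big[\frac1n\sum_{i=1}^n(\beta^T\mathbf x_i-\mathbf y_i)^2+\lambda\|\beta\|_1\Big].\tag{1}
$$

We study the distance from $\hat\beta$ to a target $\bar\beta$, which need not be sparse or describe the mean response exactly.

Theorem 4.1 of Zhang [9] bounds this distance in $1$-norm and in $p$-norm. Its first claim yields a Lasso counterpart of the Candès–Tao bound for the Dantzig selector [3]. Its second claim is useful for large $p$, and hence for feature selection. The proof in [9] uses five lemmas and treats the two claims by separate arguments.

Our observation is that the two design conditions say the same thing about two different test vectors, once those vectors are suitably normalized. Both claims then follow from one identity. What remains is to solve a pair of linear inequalities in two scalars.

Section 2 compares this argument with earlier ones. Section 3 describes the test vectors, and Section 4 states the bounds. Section 5 treats a partially penalized estimator. All proofs are in Section 6.

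## 2. Related work

Three kinds of earlier work are relevant.

1. *The original proof.* The closest work is [9], and we know of no other proof of its theorem as stated. From it we keep the optimality equation, the choice of index sets and the two test directions. We also keep the idea of testing with $\hat\beta$, rather than the error, off the $k$ leading coordinates of $\bar\beta$. The cone inequality and the enlargement of the support by the largest remaining errors are standard [1, 3].

2. *Bounds under other conditions.* Restricted eigenvalue and compatibility conditions give bounds for $p\le2$ [1, 6], including a bound of Candès–Tao type [10]. Cone invertibility factors [7, 8] give short proofs for general $p$. To recover the theorem of [9] from them, one must still bound those factors by the matrix quantities of [9] and account for the tail of $\bar\beta$.

3. *Tools.* Testing the observations against a contrast vector is the method of Juditsky and Nemirovski [5], whose contrasts are fixed in advance. Ours depends on the error. The one-line inequality (7) below is of a type that we know from Ye and Zhang [7], and it is dual to the polytope lemma of Cai and Zhang [2]. Our last step is the usual argument for the robust null space property [4, Chapter 4].

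Our contribution is the common form of the two conditions in Proposition 3.1 and the resulting single proof. It simplifies [9] in three ways.

- Lemma 10.1 of [9] partitions the error into ordered blocks and sums over them, once for each condition. We use no such partition. A single block, chosen from the test vector, serves both conditions.
- Lemma 10.4 of [9] replaces a quadratic-type form by its lower bound and must then split cases according to a sign. We normalize by the actual value of the form, so this split does not arise.
- Lemmas 10.4 and 10.5 of [9] are separate derivations, each interwoven with the cone inequality. Here the two claims share identity (13), and the resulting inequalities are solved once.

## 3. Conditions on the design matrix

For $p<\infty$ and a nonzero vector $v$, put $v_j^*=\operatorname{sgn}(v_j)(|v_j|/\|v\|_p)^{p-1}$, with $v_j^*=0$ when $v_j=0$. For $p=\infty$, take the limit of this expression. That is, $v_j^*=\operatorname{sgn}(v_j)/N$ on the $N$ coordinates of largest magnitude, and $v_j^*=0$ elsewhere. In all cases $v_j^*$ is a nonnegative multiple of $v_j$, and Hölder's inequality gives

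$$
v^{*T}v=\|v\|_p,\qquad v^{*T}x\le\|x\|_p\quad\text{for all }x.\tag{2}
$$

The following quantities are those of [9, Definition 3.1], written in terms of $v^*$. We denote the submatrix of $A$ with rows $I$ and columns $L$ by $A_{I,L}$.

**Definition 3.1.** Let $A\in R^{d\times d}$ be symmetric positive semi-definite, and let $s,\ell\ge1$ with $s+\ell\le d$. The extrema below range over disjoint sets $I,L$ with $|I|=s$ and $|L|=\ell$, and over nonzero $v\in R^I$ and $z\in R^L$:

$$
\rho^{(p)}_{A,s}=\sup\frac{\|A_{I,I}v\|_p}{\|v\|_p},\qquad
\mu^{(p)}_{A,s}=\inf\frac{\|A_{I,I}v\|_p}{\|v\|_p},\qquad
\omega^{(p)}_{A,s}=\inf\frac{\max(0,v^{*T}A_{I,I}v)}{\|v\|_p},
$$

$$
\pi^{(p)}_{A,s,\ell}=\sup\frac{(v^{*T}A_{I,L}z)\,\|v\|_p}{\max(0,v^{*T}A_{I,I}v)\,\|z\|_\infty},\qquad
\gamma^{(p)}_{A,s,\ell}=\sup\frac{\|A_{I,I}^{-1}A_{I,L}z\|_p}{\|z\|_\infty}.
$$

We omit the indices when they are clear. By (2), $\omega\le\mu\le\rho$. We use $\pi$ only when $\omega>0$ and $\gamma$ only when $\mu>0$. Otherwise the corresponding bound below has a zero denominator and asserts nothing.

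The next result shows that the pairs $(\pi,\omega)$ and $(\gamma,\mu)$ play the same role.

**Proposition 3.1.** *Let $(\kappa,m)$ be either $(\pi,\omega)$ or $(\gamma,\mu)$, with $m>0$. For every $I$ with $|I|=s$ and every $v\in R^I$, there is $w\in R^I$ such that:*

- (a) $w^TA_{I,I}v=\|v\|_p$;
- (b) $w^Tx\le\|x\|_p/m$ *for all* $x\in R^I$;
- (c) $|w^TA_{I,I^c}u|\le\kappa\tau$ *whenever* $\|u\|_\infty\le\tau$ *and* $\|u\|_1\le\ell\tau$.

*For the pair $(\pi,\omega)$, each $w_j$ is in addition a nonnegative multiple of $v_j$.*

## 4. The general performance bound

The design may be fixed or random. We write $\mathbf E\mathbf y_i$ for the conditional mean of $\mathbf y_i$ given all the inputs.

**Assumption 4.1.** Given the inputs, the responses are independent. For some $\sigma\ge0$, they satisfy $\mathbf E[e^{\theta(\mathbf y_i-\mathbf E\mathbf y_i)}\mid\mathbf x_1,\dots,\mathbf x_n]\le e^{\sigma^2\theta^2/2}$ for all $i$ and all $\theta\in R$.

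**Definition 4.1.** Let $F$ index $k$ entries of $\bar\beta$ of largest magnitude, and let $G=F^c$. The tail of $\bar\beta$ in $p$-norm is $r_k^{(p)}=\|\bar\beta_G\|_p$.

From now on, $\rho,\mu,\omega,\pi,\gamma$ refer to $\hat A=n^{-1}\sum_i\mathbf x_i\mathbf x_i^T$, with block sizes $s=k+\ell$ and $\ell$. We allow $k=0$, with the convention $0^0=1$. When $\lambda>0$, $\hat\beta$ may be any minimizer in (1). When $\lambda=0$, we take the minimizer to be unique, as the statement in [9] presupposes.

**Theorem 4.1** (Zhang [9]). *Suppose that Assumption 4.1 holds, and fix $\bar\beta\in R^d$, $a>0$ and $\delta\in(0,1)$. With probability larger than $1-\delta$, the following is true simultaneously for all $k\le\ell\le(d-k)/2$, $t\in(0,1)$, $p\in[1,\infty]$ and $q\in\{1,p\}$. Assume that $\max_j\hat A_{j,j}\le a^2$ and*

$$
\lambda\ge\frac{4(2-t)}t\Big(\sigma a\sqrt{\frac{2\ln(2d/\delta)}n}+\Big\|\frac1n\sum_{i=1}^n(\bar\beta^T\mathbf x_i-\mathbf E\mathbf y_i)\mathbf x_i\Big\|_\infty\Big).\tag{3}
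$$

- *If $t\le1-\pi k^{1-1/p}/\ell$, then*

$$
\|\hat\beta-\bar\beta\|_q\le k^{1/q-1/p}\Big[\frac{8(\rho r_k^{(p)}+k^{1/p}\lambda)}{t\omega}+\frac{32\pi r_k^{(1)}}{t\ell}+4r_k^{(p)}\Big]+4r_k^{(1)}\ell^{1/q-1}.
$$

- *If $t\le1-\gamma k^{1-1/p}/\ell$, then*

$$
\|\hat\beta-\bar\beta\|_q\le\frac{8k^{1/q-1/p}}t\Big[\frac{(k+\ell)^{1/p}\lambda}{\mu}+\frac{4\gamma r_k^{(1)}}\ell\Big]+4r_k^{(1)}\ell^{1/q-1}.
$$

We obtain both claims from one deterministic bound. Put

$$
\hat\varepsilon=\frac1n\sum_{i=1}^n(\bar\beta^T\mathbf x_i-\mathbf y_i)\mathbf x_i .
$$

**Theorem 4.2.** *Let $k,\ell,t,p,q$ be as in Theorem 4.1, and choose one of the following cases, with $m>0$:*

$$
\begin{aligned}
\text{(i)}\quad&(\kappa,m)=(\pi,\omega),&B&=(2\rho r_k^{(p)}+k^{1/p}\lambda)/\omega;\\
\text{(ii)}\quad&(\kappa,m)=(\gamma,\mu),&B&=(k+\ell)^{1/p}\lambda/\mu.
\end{aligned}
$$

*Suppose that $\lambda>0$ and*

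$$
\frac{\kappa k^{1-1/p}}\ell\le1-t,\qquad\|\hat\varepsilon\|_\infty\le\frac{t\lambda}{4(2-t)}.\tag{4}
$$

*Then*

$$
\|\hat\beta-\bar\beta\|_q\le\frac{4k^{1/q-1/p}}t\Big[B+\frac{4\kappa r_k^{(1)}}\ell\Big]+4r_k^{(1)}\ell^{1/q-1}.\tag{5}
$$

Term by term, (5) is at least as strong as Theorem 4.1. In case (i), the coefficients of $\lambda$ and $\pi$ are halved, and the term $4k^{1/q-1/p}r_k^{(p)}$ disappears. In case (ii), the whole first term is halved.

## 5. Selective penalization

The lemmas of [9] also cover an estimator that leaves some coordinates unpenalized, which is needed for the two-stage procedure of that paper. Our argument covers this estimator as well.

**Corollary 5.1.** *Let $F_0\subset\hat F\subset F$, and replace the penalty in (1) by $\lambda\sum_{j\notin\hat F}|\beta_j|$. Then Theorem 4.2 remains true. In case (i), the term $k^{1/p}\lambda$ in $B$ may be replaced by $(k-|F_0|)^{1/p}\lambda+\|\hat\varepsilon_{F_0}\|_p$.*

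## 6. Proofs

A vector restricted to an index set is extended by zeros whenever a larger index set is required.

### 6.1. Proof of Proposition 3.1

If $v=0$, take $w=0$. Otherwise take

$$
w=\frac{\|v\|_p}{v^{*T}A_{I,I}v}\,v^*\quad\text{for }(\pi,\omega),\qquad\qquad w=A_{I,I}^{-1}v^*\quad\text{for }(\gamma,\mu).\tag{6}
$$

In the first case, the scalar factor lies in $(0,1/\omega]$. In the second, $\|A_{I,I}^{-1}x\|_p\le\|x\|_p/\mu$ for all $x$. Thus (a), (b) and the sign property follow from (2).

For (c), put $c=A_{I^c,I}w$, and let $L\subset I^c$ index $\ell$ entries of $c$ of largest magnitude. For nonzero $z\in R^L$, consider the ratio $c_L^Tz/\|z\|_\infty=w^TA_{I,L}z/\|z\|_\infty$. In the first case, it is exactly the ratio defining $\pi$. In the second, by (2), it is at most the ratio defining $\gamma$. Hence $\|c_L\|_1\le\kappa$. With $b=\min_{j\in L}|c_j|$, we have $|c_j|\le b$ outside $L$, so

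$$
|c^Tu|\le b\|u\|_1+\sum_{j\in L}(|c_j|-b)|u_j|\le\tau\|c_L\|_1\le\kappa\tau.\tag{7}
$$

$\square$

### 6.2. Proof of Theorem 4.2

Write $\Delta=\hat\beta-\bar\beta$ and $r=r_k^{(1)}$. Let $J\subset G$ index $\ell$ entries of $\Delta_G$ of largest magnitude, and put

$$
I=F\cup J,\qquad u=\Delta_{I^c},\qquad h=\|\Delta_I\|_p,\qquad\tau=\|\Delta_G\|_1/\ell .
$$

Then $\|u\|_\infty\le\tau$ and $\|u\|_1\le\ell\tau$, so $\|u\|_p\le\ell^{1/p}\tau$. Also $\|\Delta_F\|_1\le k^{1-1/p}h$. Splitting $\Delta$ along $F$ when $q=1$, and along $I$ when $q=p$, gives

$$
\|\Delta\|_q\le k^{1/q-1/p}h+\ell^{1/q}\tau.\tag{8}
$$

It remains to bound $h$ and $\tau$. The optimality condition for (1) is

$$
\zeta:=\hat A\Delta=-\hat\varepsilon-\tfrac\lambda2g,\qquad\text{where }\|g\|_\infty\le1\text{ and }g_j\hat\beta_j=|\hat\beta_j|\text{ for }j\in G.\tag{9}
$$

Since (4) gives $\|\hat\varepsilon\|_\infty\le\lambda/2$, it follows that

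$$
\|\zeta\|_\infty\le\lambda,\qquad\hat\beta_j\zeta_j\le0\quad\text{for }j\in G.\tag{10}
$$

*Step 1: pair (9) with $\Delta$.* We have $g_j\Delta_j\ge-|\Delta_j|$ on $F$, and $g_j\Delta_j\ge|\hat\beta_j|-|\bar\beta_j|\ge|\Delta_j|-2|\bar\beta_j|$ on $G$. Since $\Delta^T\hat A\Delta\ge0$, (9) and (4) give

$$
\|\Delta\|_1-2\|\Delta_F\|_1-2r\le g^T\Delta\le-\frac2\lambda\hat\varepsilon^T\Delta\le\frac t{2(2-t)}\|\Delta\|_1 .
$$

Thus $\|\Delta\|_1\le C(\|\Delta_F\|_1+r)$, where $C=4(2-t)/(4-3t)\in(2,4)$. Subtracting $\|\Delta_F\|_1$, we obtain

$$
\ell\tau\le(C-1)k^{1-1/p}h+4r.\tag{11}
$$

*Step 2: pair (9) with the test vector.* We show that

$$
h\le B+\kappa\tau.\tag{12}
$$

Let $e=\bar\beta_J$ in case (i) and $e=0$ in case (ii). Put $v=\Delta_I+e$, and take $w$ from Proposition 3.1. Since $\zeta_I=\hat A_{I,I}\Delta_I+\hat A_{I,I^c}u$, property (a) gives

$$
\|v\|_p=w^T\zeta_I+w^T\hat A_{I,I}e-w^T\hat A_{I,I^c}u.\tag{13}
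$$

By (b) and (c), the last two terms contribute at most $\rho\|e\|_p/m+\kappa\tau$. As $h\le\|v\|_p+\|e\|_p$ and $m\le\rho$, we get

$$
h\le w^T\zeta_I+2\rho\|e\|_p/m+\kappa\tau .
$$

In case (ii), (b) and (10) give $w^T\zeta_I\le(k+\ell)^{1/p}\lambda/\mu$, and (12) follows.

In case (i), $v_J=\hat\beta_J$. The sign property of $w$ and (10) therefore give $w_j\zeta_j\le0$ on $J$. Hence

$$
w^T\zeta_I\le w^T\zeta_F\le\|\zeta_F\|_p/\omega\le k^{1/p}\lambda/\omega.\tag{14}
$$

Since $\|e\|_p\le r_k^{(p)}$, (12) follows again.

*Step 3: solve.* Substituting (11) into (12) and using (4) gives

$$
h\le B+(C-1)(1-t)h+4\kappa r/\ell .
$$

Now $1-(C-1)(1-t)=t(2-t)/(4-3t)=Ct/4$, so

$$
Ch\le\frac4t\Big[B+\frac{4\kappa r}\ell\Big].
$$

Substituting (11) into (8) and using $k\le\ell$ gives

$$
\|\Delta\|_q\le k^{1/q-1/p}\,Ch+4r\ell^{1/q-1}.
$$

The last two displays prove (5). $\square$

### 6.3. Proof of Theorem 4.1

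Condition on the inputs. If $\max_j\hat A_{j,j}>a^2$, nothing is asserted. Otherwise put

$$
Z=\frac1n\sum_{i=1}^n(\mathbf y_i-\mathbf E\mathbf y_i)\mathbf x_i,\qquad\eta=\sigma a\sqrt{2\ln(2d/\delta)/n}.
$$

Assumption 4.1 gives $\mathbf Ee^{\theta Z_j}\le e^{\theta^2\sigma^2a^2/(2n)}$ for every $j$ and $\theta$. If $\sigma=0$, then $Z=0$ almost surely. If $\sigma>0$, take $\theta=n\eta/(\sigma a)^2$. The pointwise inequality $\mathbf 1\{x>\eta\}<e^{\theta(x-\eta)}$ then gives $P(\pm Z_j>\eta)<\delta/(2d)$ for each sign and each $j$. In either case $P(\|Z\|_\infty>\eta)<\delta$. Averaging over the inputs preserves this bound on the failure probability.

The event $\|Z\|_\infty\le\eta$ does not depend on $k,\ell,t,p$ or $q$. On it, (3) implies the second condition in (4), because

$$
\hat\varepsilon=\frac1n\sum_{i=1}^n(\bar\beta^T\mathbf x_i-\mathbf E\mathbf y_i)\mathbf x_i-Z .
$$

If $\lambda>0$, cases (i) and (ii) of Theorem 4.2 give the first and second claims. If $\lambda=0$, then $\hat\varepsilon=0$, so $\bar\beta$ is itself a minimizer in (1), and $\hat\beta=\bar\beta$. $\square$

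### 6.4. Proof of Corollary 5.1

Equation (9) still holds, now with $g_j=0$ on $\hat F$. It is the only property of $\hat\beta$ used in Section 6.2. Moreover, $\zeta_{F_0}=-\hat\varepsilon_{F_0}$, so in (14) we may use $\|\zeta_F\|_p\le(k-|F_0|)^{1/p}\lambda+\|\hat\varepsilon_{F_0}\|_p$. $\square$

## 7. Conclusion

Both claims of the main theorem of [9] follow from pairing the optimality equation with two vectors: the error itself and the test vector (6). The two design conditions correspond to the two choices in (6). The first choice preserves signs, so the coordinates in $J$ drop out of (14). This is why the first claim has $k^{1/p}\lambda$ where the second has $(k+\ell)^{1/p}\lambda$.

We have not weakened the hypotheses of [9]. They remain hard to verify for a given matrix, and the choice of $\lambda$ still depends on $t$ and $\sigma$. The sign condition in (10) comes from the Lasso optimality equation, so our proof does not extend the first claim to the Dantzig selector.
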